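\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{proof}{{\em Proof.}}{\mbox{}\hfill $\Box$\medskip}
\newenvironment{ex}{\noindent{\bf Example. }}{\smallskip}
\newenvironment{rem}{\noindent{\bf Remark. }}{\smallskip}
\newcommand{\la}{\lambda}
\title{Short proofs of two identities for Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Schur function identity conjectured by
Ishikawa and Wakayama and established by Jouhet and Zeng. The same
elementary lemma leads to a short proof of a corrected form of the
bounded identity with which Jouhet and Zeng answered a question of
Bressoud.
\end{abstract}

\section{Introduction}
Let $X=(x_1,\ldots,x_n)$ be a sequence of indeterminates and put
$\Delta(X)=\prod_{i<j}(x_i-x_j)$. The Schur function of a partition
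$\la=(\la_1\geq\la_2\geq\cdots)$ with at most $n$ nonzero parts is
$$
s_\la(X)=\det\left(x_i^{\la_j+n-j}\right)_{1\leq i,j\leq n}\big/\Delta(X),
$$
and $s_\la(X)=0$ for longer partitions. Our notation is that
of~\cite{JZ,Ma}. In particular $h_r$ is the complete symmetric
polynomial of degree $r$, which is $0$ for $r<0$. The diagram of $\la$
has $c_j(\la)=\la_j-\la_{j+1}$ columns of length $j$, and
$$
\la\longmapsto\Gamma(\la)=(c_1(\la),c_2(\la),\ldots)
$$
is a bijection from partitions onto finitely supported sequences of
nonnegative integers. We say that $\la'$ is even if all columns of
$\la$ have even length. Littlewood's identity for these shapes is
\begin{equation}\label{litt}
\sum_{\la'\ \mathrm{even}}s_\la(X)=\Psi(X):=\prod_{i<j}(1-x_ix_j)^{-1}.
\end{equation}
With the weight
$$
f_\la(a,b)=\prod_{j\ \mathrm{odd}}h_{c_j(\la)}(a,b)
\prod_{j\ \mathrm{even}}h_{c_j(\la)}(1,ab),
$$
Ishikawa and Wakayama~\cite{IW} extended it to
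\begin{equation}\label{iw}
\sum_\la f_\la(a,b)\,s_\la(X)=\Phi(X;a,b)
:=\Psi(X)\prod_i(1-ax_i)^{-1}(1-bx_i)^{-1}.
\end{equation}

They also conjectured a version with a third parameter. Its
coefficients are built from the polynomials
$$
P_r=\sum_{k=0}^r c^kh_k(a,b)\,h_{r-k}(1,ab),\qquad
Q_r=\sum_{k=0}^r(abc)^k\,h_{r-k}(a,b,c),
$$
both taken to be $0$ for $r<0$. For a finitely supported sequence of
integers $\gamma=(\gamma_1,\gamma_2,\ldots)$ put
$$
F_\gamma=h_{\gamma_1}(a,b,c)\prod_{k\geq1}P_{\gamma_{2k}}Q_{\gamma_{2k+1}},
$$
and let $\delta_i\gamma$ be the result of subtracting $1$ from both
$\gamma_i$ and $\gamma_{i+1}$. Then
$$
f_\la(a,b,c):=\sum_{k\geq0}(-abc)^k\sum_{1\leq i_1<\cdots<i_k}
F_{\delta_{i_1}\cdots\delta_{i_k}\Gamma(\la)}.
$$
If $\la$ has at most $n$ parts, only indices $i_1,\ldots,i_k<n$
contribute. The conjecture is the following statement, proved in
\cite[Theorem~1]{JZ}.

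\begin{theo}[Jouhet--Zeng]\label{th:three}
For every $n$,
$$
\sum_\la f_\la(a,b,c)\,s_\la(X)=\Phi(X;a,b)\prod_i(1-cx_i)^{-1}.
$$
\end{theo}

The proof in~\cite{JZ}, the only earlier one known to us, fixes $\la$
and counts the ways of removing two horizontal strips from it. The
strips interact, and this is handled by a class of auxiliary diagrams
that are not partitions, a column-deleting bijection and a sieve. We
start from the same two facts, (\ref{iw}) and Pieri's formula, but we
fix the \emph{middle} partition and let $\la$ vary. The interaction
then disappears, and only geometric series remain to be summed.

Bounded forms of the cases $(a,b)=(1,0)$, $(1,-1)$ and $(0,0)$ of
(\ref{iw}) are due respectively to Macdonald~\cite[pp.~83--84]{Ma}, to
D\'esarm\'enien, Proctor and Stembridge~\cite{De,Pr,St}, and to
Okada~\cite{Ok}. Bressoud~\cite{Br1,Br2} gave elementary proofs of them
and asked for a bounded form of (\ref{iw}) itself. For the case $b=0$
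see Krattenthaler~\cite{Kr} and Huh, Kim, Krattenthaler and
Okada~\cite{HKKO}.

Call $\xi\in\{\pm1\}^n$ \emph{even} or \emph{odd} according to the
number of its entries equal to $-1$, and write
$$
X^\xi=(x_1^{\xi_1},\ldots,x_n^{\xi_n}),\qquad
p_\xi=\prod_{\xi_i=-1}x_i,\qquad D(\xi,z)=1-z/p_\xi .
$$

\begin{theo}\label{th:bounded}
For all integers $m,n\geq0$,
$$
\sum_{\la_1\leq m}f_\la(a,b)\,s_\la(X)
=\sum_{\xi\in\{\pm1\}^n}G(\xi)\,p_\xi^m,
$$
where $G(\xi)$ is the rational function
$$
\begin{cases}
\dfrac{a^{m+1}D(\xi,b)\,\Phi(X^\xi;1/a,b)
-b^{m+1}D(\xi,a)\,\Phi(X^\xi;a,1/b)}{a-b}&\text{for $\xi$ odd},\\[3ex]
\dfrac{D(\xi,ab)\,\Phi(X^\xi;a,b)
-(ab)^{m+1}D(\xi,1)\,\Phi(X^\xi;1/a,1/b)}{1-ab}&\text{for $\xi$ even}.
\end{cases}
$$
\end{theo}

\begin{rem}
This is the second main result of Jouhet and Zeng
\cite[Theorem~5]{JZ}, with a correction. In the arXiv version of their
paper, which is the one we have consulted, $a$ and $b$ are not inverted
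inside $\Phi$. That statement is false for $n=2$, as we show at the end
of section~3.
\end{rem}

The bounded sum is treated in~\cite{JZ} by Macdonald's method of
filtrations, partial fractions and residues. Other approaches to such
sums use Pfaffians~\cite{HKKO,Ok} or Koornwinder polynomials~\cite{RW}.
We need none of these tools. We regard $a$ and $b$ as two more
variables, which reveals a symmetry, and this symmetry together with
(\ref{litt}) determines the sum.

Theorems~\ref{th:three} and~\ref{th:bounded} are proved in sections~2
and~3, and section~4 recovers the three classical bounded identities.
The only results we quote are Pieri's formula and the branching rule,
since (\ref{litt}) and (\ref{iw}) are reproved in lemma~\ref{lem:two}.

\section{Proof of theorem~\ref{th:three}}
Write $\mu\prec\la$ when $\la/\mu$ is a horizontal strip, that is, when
$\la_1\geq\mu_1\geq\la_2\geq\mu_2\geq\cdots$. Pieri's formula
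\cite[I.5]{Ma} says that
\begin{equation}\label{pieri}
s_\mu(X)\prod_i(1-zx_i)^{-1}=\sum_{\la\succ\mu}z^{|\la/\mu|}s_\la(X).
\end{equation}
Let $t_1,t_2,\ldots$ be indeterminates and put
$t^\gamma=\prod_jt_j^{\gamma_j}$. Partitions in the sums below may have
any length.

\begin{lem}\label{lem:strip}
For every partition $\mu$,
$$
\sum_{\la\succ\mu}z^{|\la/\mu|}\,t^{\Gamma(\la)}
=\frac1{1-zt_1}\prod_{j\geq1}h_{c_j(\mu)}(t_j,zt_{j+1}).
$$
If the sum is restricted to $\la_1\leq m$, the first factor on the
right becomes $h_{m-\mu_1}(1,zt_1)$.
\end{lem}
\begin{proof}
Put $k_j=\la_j-\mu_j$ and $l_j=\mu_j-\la_{j+1}$. The summand is
$\prod_jt_j^{l_j}(zt_j)^{k_j}$, and the sum runs over all nonnegative
$k_j,l_j$ such that $l_j+k_{j+1}=c_j(\mu)$ for $j\geq1$. The pair
$(l_j,k_{j+1})$ contributes $h_{c_j(\mu)}(t_j,zt_{j+1})$, and $k_1$
contributes the first factor.
\end{proof}

We shall also use Cauchy's identity in two variables,
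\begin{equation}\label{cauchy}
\sum_{r\geq0}h_r(u,v)\,h_r(x,y)
=\frac{1-uvxy}{(1-ux)(1-vx)(1-uy)(1-vy)}.
\end{equation}
To check it, substitute $h_r(u,v)=(u^{r+1}-v^{r+1})/(u-v)$. The left
side becomes
$$
\frac1{u-v}\left(\frac u{(1-ux)(1-uy)}-\frac v{(1-vx)(1-vy)}\right),
$$
which equals the right side.

By (\ref{iw}) and (\ref{pieri}), the product in theorem~\ref{th:three}
is $\sum_\la g_\la s_\la(X)$, where
$$
g_\la=\sum_{\mu\prec\la}c^{|\la/\mu|}f_\mu(a,b).
$$
Let $(u_j,v_j)$ be $(a,b)$ for odd $j$ and $(1,ab)$ for even $j$. Then
$u_jv_j=ab$ and $f_\mu(a,b)=\prod_jh_{c_j(\mu)}(u_j,v_j)$. Form the
generating series of the $g_\la$ and sum over $\la$ first, using
lemma~\ref{lem:strip}. Since the numbers $c_j(\mu)$ vary independently,
(\ref{cauchy}) gives
\begin{align}
\sum_\la g_\la\,t^{\Gamma(\la)}
&=\frac1{1-ct_1}\prod_{j\geq1}\ \sum_{r\geq0}
h_r(u_j,v_j)\,h_r(t_j,ct_{j+1})\nonumber\\
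&=\frac1{1-ct_1}\prod_{j\geq1}
\frac{1-abc\,t_jt_{j+1}}
{(1-u_jt_j)(1-v_jt_j)(1-cu_jt_{j+1})(1-cv_jt_{j+1})}.\label{product}
\end{align}
Collect the denominator factors containing a given variable $y=t_j$.
By the definitions of $P_r$ and $Q_r$, they contribute
\begin{align*}
\bigl[(1-ay)(1-by)(1-cy)\bigr]^{-1}
&=\textstyle\sum_rh_r(a,b,c)\,y^r&&(j=1),\\
\bigl[(1-y)(1-aby)(1-acy)(1-bcy)\bigr]^{-1}
&=\textstyle\sum_rP_r\,y^r&&(j\text{ even}),\\
\bigl[(1-ay)(1-by)(1-cy)(1-abcy)\bigr]^{-1}
&=\textstyle\sum_rQ_r\,y^r&&(j\geq3\text{ odd}).
\end{align*}
Hence
$$
\sum_\la g_\la\,t^{\Gamma(\la)}
=\prod_{i\geq1}(1-abc\,t_it_{i+1})\ \sum_\gamma F_\gamma\,t^\gamma .
$$
The coefficient of $t^{\Gamma(\la)}$ on the right is, by definition,
$f_\la(a,b,c)$. This proves theorem~\ref{th:three}.\hfill$\Box$

\medskip
\begin{ex}
The coefficient of $t_1t_2$ in (\ref{product}) is
$$
f_{(2,1)}(a,b,c)=(a+b+c)(1+ab+ac+bc)-abc.
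$$
\end{ex}

\begin{rem}
The use of Pieri's formula to add a parameter comes from~\cite{IW,JZ}.
The chains $\nu\prec\mu\prec\la$ counted in~\cite{JZ} are described by
$\la_1\geq\mu_1$ and the condition that $\nu_j$ and $\la_{j+1}$ both lie
between $\mu_{j+1}$ and $\mu_j$. Apart from $\la_1$, they are therefore
the plane partition diamonds of Andrews, Paule and Riese~\cite{APR}
(see also~\cite{CS}), and (\ref{product}) is a form of the product
formula found by those authors.
\end{rem}

\section{Proof of theorem~\ref{th:bounded}}
For an integer $m$, or for $m=\infty$, put
$$
E_m(X)=\sum_{\nu'\ \mathrm{even},\ \nu_1\leq m}s_\nu(X),
$$
so that $E_{-1}=0$. The branching rule \cite[I.5]{Ma} says that
\begin{equation}\label{branch}
s_\la(X,z)=\sum_{\mu\prec\la}z^{|\la/\mu|}s_\mu(X).
\end{equation}

\begin{lem}\label{lem:two}
With the convention $h_\infty(1,ab)=(1-ab)^{-1}$, we have
\begin{equation}\label{two}
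E_m(X,a,b)=\sum_{\mu}h_{m-\mu_1}(1,ab)\,f_\mu(a,b)\,s_\mu(X).
\end{equation}
Moreover, (\ref{litt}) and (\ref{iw}) hold.
\end{lem}
\begin{proof}
We begin with a standard observation. Let
$o(\la)=\la_1-\la_2+\la_3-\cdots$ be the number of odd columns of
$\la$. Among the partitions $\nu$ with $\nu'$ even, exactly one
satisfies $\nu\succ\la$, namely $(\la_1,\la_1,\la_3,\la_3,\ldots)$, and
exactly one satisfies $\nu\prec\la$, namely
$(\la_2,\la_2,\la_4,\la_4,\ldots)$. Each differs from $\la$ by $o(\la)$
cells. Thus (\ref{branch}) and (\ref{pieri}) give
\begin{equation}\label{one}
E_m(X,a)=\sum_{\la_1\leq m}a^{o(\la)}s_\la(X),\qquad
\frac{E_\infty(X)}{\prod_i(1-ax_i)}=\sum_\la a^{o(\la)}s_\la(X).
\end{equation}
For $m=\infty$ the two sums coincide, and (\ref{litt}) follows by
induction on $n$.

Now apply the first formula of (\ref{one}) to the variables $(X,b)$ and
use (\ref{branch}) again:
$$
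E_m(X,a,b)=\sum_\mu s_\mu(X)
\sum_{\la\succ\mu,\ \la_1\leq m}b^{|\la/\mu|}a^{o(\la)}.
$$
Lemma~\ref{lem:strip}, with $z=b$ and $t=(a,1,a,1,\ldots)$, turns this
into (\ref{two}). Finally, (\ref{iw}) is the case $m=\infty$ of
(\ref{two}), because
\begin{equation}\label{psiphi}
\Psi(X,a,b)=\Phi(X;a,b)/(1-ab).
\end{equation}
\end{proof}

Each nonzero coefficient in (\ref{two}) is a product of factors
$h_r(a,b)$ and $h_r(1,ab)$ whose indices $r$ add up to $m$. Inverting
both $a$ and $b$ divides such a factor by $(ab)^r$, so
$(ab)^mE_m(X,1/a,1/b)=E_m(X,a,b)$. As $E_m$ is symmetric, any two of
its variables can play the role of $a$ and $b$. Therefore, for finite
$m$,
\begin{equation}\label{sym}
p_\xi^m\,E_m(X^\xi)=E_m(X)\qquad\text{for every even }\xi.
\end{equation}

The next lemma is a form of Okada's identity~\cite{Ok}, and (\ref{sym})
is the Weyl group symmetry of the orthogonal character in that
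identity. Having obtained the symmetry directly, we can deduce the
identity from it by an argument modelled on the usual proof of Weyl's
character formula.

\begin{lem}\label{lem:okada}
For $n\geq2$ and every integer $m\geq-1$,
$$
E_m(X)=\sum_{\xi\ \mathrm{even}}p_\xi^m\,\Psi(X^\xi).
$$
\end{lem}
\begin{proof}
Put $M=m+2n-2$ and $(T_\xi g)(X)=p_\xi^Mg(X^\xi)$. In a monomial
$\prod_ix_i^{k_i}$, the operator $T_\xi$ replaces $k_i$ by $M-k_i$
whenever $\xi_i=-1$. The $T_\xi$ with $\xi$ even form a group. Let
$$
W=\Delta/\Psi=\prod_{i<j}(x_i-x_j)(1-x_ix_j).
$$
Inverting one variable of $(x-y)(1-xy)$ divides it by the square of
that variable. Hence, for any rational function $g$,
\begin{equation}\label{transfer}
T_\xi(Wg)=W\,p_\xi^m\,g(X^\xi).
\end{equation}
So the difference of the two sides of the lemma, multiplied by $W$, is
the antisymmetric polynomial
$$
R=WE_m-\sum_{\xi\ \mathrm{even}}T_\xi\Delta .
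$$
By (\ref{sym}) and (\ref{transfer}), $T_\xi R=R$ for every even $\xi$.

We claim that every monomial of $R$ has two exponents whose sum is at
least $2m+2n-1$, and so at least $M$. Indeed, (\ref{litt}) gives
$$
WE_m-\Delta=-\prod_{i<j}(1-x_ix_j)
\sum_{\nu'\ \mathrm{even},\ \nu_1>m}\det\left(x_i^{\nu_j+n-j}\right),
$$
and $(\nu_1+n-1)+(\nu_2+n-2)\geq2m+2n-1$ because $\nu_1=\nu_2\geq m+1$.
In each remaining term $T_\xi\Delta$ at least two variables are
inverted, and their exponents add up to at least
$2M-(n-1)-(n-2)=2m+2n-1$.

Suppose that $R\neq0$. Take a monomial of $R$ of least total degree,
and $i\neq j$ with $k_i+k_j\geq M$. Replacing $(k_i,k_j)$ by
$(M-k_i,M-k_j)$ preserves the coefficient, so minimality forces
$k_i+k_j=M$. But then this replacement merely exchanges $k_i$ and
$k_j$, and so it changes the sign of the coefficient. The coefficient
is therefore zero, a contradiction.
\end{proof}

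The difference $h_r(1,ab)-ab\,h_{r-1}(1,ab)$ is $1$ for $r\geq0$ and
$0$ for $r<0$. Thus (\ref{two}) yields
$$
\sum_{\la_1\leq m}f_\la(a,b)\,s_\la(X)=E_m(X,a,b)-ab\,E_{m-1}(X,a,b).
$$
Apply lemma~\ref{lem:okada} to both terms, in the $n+2$ variables
$(X,a,b)$. By (\ref{psiphi}), an even sign sequence $(\xi,\alpha,\beta)$
contributes
$$
q^m\,\frac{1-ab/q}{1-a^\alpha b^\beta}\,\Phi(X^\xi;a^\alpha,b^\beta),
$$
where $q$ is the product of the variables being inverted. For odd
$\xi$, exactly one of $a,b$ is inverted, and $q=ap_\xi$ or $q=bp_\xi$.
For even $\xi$, neither or both are inverted, and $q=p_\xi$ or
$q=abp_\xi$. In each case the two contributions are the two terms of
$G(\xi)p_\xi^m$. This proves theorem~\ref{th:bounded}.\hfill$\Box$

\medskip
\begin{rem}
The statement of \cite[Theorem~5]{JZ} is obtained from
theorem~\ref{th:bounded} by replacing $\Phi(X^\xi;1/a,b)$,
$\Phi(X^\xi;a,1/b)$ and $\Phi(X^\xi;1/a,1/b)$ with
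$$
\Phi(X^\xi;a,b)\,\frac{D(\xi,z)}{D(\xi,1/z)}
\qquad\text{for $z=a$, $b$ and $ab$ respectively}.
$$
The two statements agree for $n=1$. For $n=2$ and any $m\geq0$,
consider the modified summands along $x_1=a$. Those with $\xi_1=1$ have
no pole there. For $\xi=(-1,1)$ the pole of $\Phi(X^\xi;a,b)$ is
cancelled by $D(\xi,a)=1-a/x_1$. For $\xi=(-1,-1)$ the pole survives,
since the factor multiplying $\Phi(X^\xi;a,b)$ tends to $1$ as $b\to0$
and so does not vanish identically on $x_1=a$. The modified sum is
therefore not a polynomial and cannot equal the left side. The three
terms concerned come from the residues that are inferred by analogy
in~\cite{JZ}. The residue computed there in detail agrees with
theorem~\ref{th:bounded}.
\end{rem}

\section{Three special cases}
The correction does not affect the specializations considered
in~\cite{JZ}. We have $f_\la(1,0)=1$, while $f_\la(1,-1)$ is $1$ if all
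parts of $\la$ are even and $0$ otherwise. Also
$G(\xi)=\Phi(X^\xi;a,b)$ when $(a,b)=(1,0)$, and when $(a,b)=(1,-1)$
with $m$ even. (The factors $(1-x/b)^{-1}=b/(b-x)$ are regular at
$b=0$.) The case $(a,b)=(0,0)$ is lemma~\ref{lem:okada}. With $W$ as in
section~3, we obtain the identities of Macdonald,
D\'esarm\'enien--Proctor--Stembridge and Okada.

\begin{coro}
For $m\geq0$ and $n\geq2$, with $m$ even in the second formula,
\begin{align*}
W\prod_i(1-x_i)\sum_{\la_1\leq m}s_\la(X)
&=\det\left(x_i^{n-j}-x_i^{m+n+j-1}\right),\\
W\prod_i(1-x_i^2)\sum_{\substack{\la_1\leq m\\ \la\ \mathrm{even}}}s_\la(X)
&=\det\left(x_i^{n-j}-x_i^{m+n+j}\right),\\
2W\sum_{\substack{\la_1\leq m\\ \la'\ \mathrm{even}}}s_\la(X)
&=\sum_{\epsilon=\pm1}\det\left(x_i^{n-j}+\epsilon\,x_i^{m+n+j-2}\right).
\end{align*}
\end{coro}
\begin{proof}
Let $d=1$ in the first case and $d=2$ in the second, and multiply
theorem~\ref{th:bounded} by $W\prod_i(1-x_i^d)$. By (\ref{transfer})
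and the relation $(1-x^d)/(1-x^{-d})=-x^d$, the summand indexed by
$\xi$ becomes $\pm p_\xi^{m+2n-2+d}\Delta(X^\xi)$, with the minus sign
for odd $\xi$. These are the terms obtained on expanding the stated
determinant by linearity in each row. In the third case the same
expansion of the right side gives
$2\sum_{\xi\ \mathrm{even}}T_\xi\Delta$, which is $2WE_m$ by
lemma~\ref{lem:okada}.
\end{proof}

\end{document}
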